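# One-pass proofs of the approximation theorems for Harmless Set, Differential and k-Nonblocker

Claude

*Autonomous unpublished manuscript*

## Abstract

Abu-Khzam, Bazgan, Chopin and Fernau proved that Harmless Set can be approximated within a factor of 2, Differential within 11/3, and k-Nonblocker within k+1 up to an additive term. Their proofs combine data reduction rules with algorithmic versions of extremal theorems on domination. We prove each result in a few lines from the definitions, using one pass over the vertices. The algorithms run in linear time, the factor 11/3 improves to 3, and the additive term disappears. A short further argument gives factor 2 for Differential in polynomial time.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $m$ edges, given by adjacency lists. Write $N(v)$ for the set of neighbours of $v$, and put $N[v]=N(v)\cup\{v\}$. For $B\subseteq V$, put $N(B)=\bigcup_{v\in B}N(v)$ and $N[B]=B\cup N(B)$. We consider three maximization problems.

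* **Harmless Set** (with unanimity thresholds). A set $D\subseteq V$ is *total dominating* if $N(D)=V$, and its complement is then *harmless*. The task is to find a largest harmless set. A solution exists exactly when $G$ has no isolated vertex. The optimum is then $n-\gamma_t(G)$, where $\gamma_t(G)$ is the least size of a total dominating set.

* **Differential.** The task is to find $B\subseteq V$ maximizing
$$\partial(B)=|N(B)\setminus B|-|B|=|N[B]|-2|B|.$$
The optimum is denoted by $\partial(G)$.

* **$k$-Nonblocker.** A set $S\subseteq V$ is a *$k$-nonblocker* if every vertex of $S$ has at least $k$ neighbours outside $S$. The task is to find a largest one.

An *$\alpha$-approximation* returns a solution of value at least $\mathrm{OPT}/\alpha$, where $\mathrm{OPT}$ is the optimum value.

### Previous results

The main results of Abu-Khzam, Bazgan, Chopin and Fernau [1], as stated in the arXiv version, are the following three polynomial-time guarantees.

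1. **Factor 2 for Harmless Set.** This is their principal result, and it improves the factor 3 of Bazgan and Chopin [3]. The proof uses six reduction rules, a construction joining two copies of the graph, and an algorithmic version of a theorem of Lam and Wei [11] on total domination. The running time of that last step is estimated as $O(n^8)$.

2. **Factor 11/3 for Differential.** This improves the factor 4 obtained from [5]. The proof uses five reduction rules and an algorithmic version of the $3n/11$ lower bound of Bermudo and Fernau [4].

3. **A $k$-nonblocker of size at least $\mathrm{OPT}/(k+1)-k$.** The proof uses two reduction rules and an algorithmic version of a bound of Cockayne, Gamble and Shepherd [7].

There is also an indirect route to the first result. Harmless Set is the *complementary set cover* problem for the sets $N(v)$: maximize the number of elements minus the number of sets in a cover. The semi-local optimization method of Duh and Fürer [8] applies to that problem, and its analysis by Athanassopoulos, Caragiannis, Kaklamanis and Kyropoulou [2] gives the factor $240/193$. This ratio is better, but its proof needs both the analysis of semi-local optima and a factor-revealing linear program.

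### What is new

We give direct proofs of all three results of [1], at full strength or better.

| Problem | Guarantee in [1] | Here, in time $O(n+m)$ |
|---|---|---|
| Harmless Set | $\mathrm{OPT}/2$ | $\mathrm{OPT}/2$ (Theorem 1) |
| Differential | $3\,\mathrm{OPT}/11$ | $\mathrm{OPT}/3$ (Theorem 2) |
| $k$-Nonblocker | $\mathrm{OPT}/(k+1)-k$ | $\mathrm{OPT}/(k+1)$ (Theorem 3) |

The proofs never modify the graph and rely on no cited result. Section 5, which is not needed for these three theorems, improves the factor for Differential to 2. I know of no earlier factor below 11/3 for that problem on general graphs.

The simplification comes from the choice of upper bound on the optimum. The extremal theorems used in [1] compare a solution with $n$. They need degree hypotheses, and the reductions serve to establish those hypotheses. In Theorems 1 and 2 we compare the solution with the number of vertices that a greedy pass covers. This number bounds the optimum with no further hypothesis.

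The techniques themselves are standard. In particular, the greedy rule in Theorem 1 and its two counting properties appear in Gutin, Jones and Yeo [9, Section 2], where they are one step in a kernelization of Hitting Set. Our observation is that these properties alone give the factor 2, and that the same count handles Differential. Theorem 3 uses a one-pass form of the classical recolouring argument of Lovász [12]; see also Caro and Roditty [6] for related bounds on $k$-domination.

## 2. Harmless Set

**Theorem 1.** *If $G$ has no isolated vertex, a harmless set of size at least $(n-\gamma_t(G))/2$ can be found in time $O(n+m)$.*

**Proof.** Start with $A=\emptyset$ and visit each vertex once, in any order. Add the visited vertex to $A$ if it has at least two neighbours outside the current set $N(A)$. At the end, let $U=V\setminus N(A)$.

Each addition enlarged $N(A)$ by at least two vertices, so $|A|\le (n-|U|)/2$. No vertex has two neighbours in $U$, since it would have been added when visited. Hence $\gamma_t(G)\ge |U|$.

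Let $D$ consist of $A$ and one neighbour of each vertex of $U$. Then $D$ is total dominating, and
$$|V\setminus D|\ \ge\ n-|U|-|A|\ \ge\ \frac{n-|U|}{2}\ \ge\ \frac{n-\gamma_t(G)}{2}.$$
If we keep the vertices of $N(A)$ marked, visiting $v$ takes time $O(1+\deg v)$. ∎

## 3. Differential

**Theorem 2.** *For every graph $G$, a set $A$ with $\partial(A)\ge\partial(G)/3$ can be found in time $O(n+m)$.*

**Proof.** Start with $A=\emptyset$ and visit each vertex once. Add the visited vertex $v$ to $A$ if $N[v]$ has at least three vertices outside the current set $N[A]$. At the end, let $X=N[A]$.

Each addition enlarged $N[A]$ by at least three vertices, so $|A|\le |X|/3$ and
$$\partial(A)=|X|-2|A|\ \ge\ |X|/3 .$$
Every set $N[v]$ has at most two vertices outside $X$, since otherwise $v$ would have been added. So for every $B\subseteq V$,
$$\partial(B)=|N[B]|-2|B|\ \le\ (|X|+2|B|)-2|B|\ =\ |X| .$$
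Thus $\partial(G)\le |X|\le 3\,\partial(A)$. The running time is as in Theorem 1. ∎

## 4. k-Nonblocker

**Theorem 3.** *Given a graph $G$ and an integer $k\ge1$, a $k$-nonblocker of size at least $\mathrm{OPT}/(k+1)$ can be found in time $O(n+m)$.*

**Proof.** Let $W$ be the set of vertices of degree at least $k$. Every $k$-nonblocker lies in $W$, so $\mathrm{OPT}\le|W|$.

We use the colours $0,1,\dots,k$, and initially every vertex has colour $0$. Visit each vertex $v$ once. If some colour does not occur on $N(v)$, give $v$ the least such colour. Otherwise leave $v$ unchanged.

Call an edge *good* if its ends have different colours. Recolouring $v$ makes all edges at $v$ good and affects no other edge, so good edges stay good. Just after a vertex $v\in W$ is visited, either all its edges are good or all $k+1$ colours occur on $N(v)$. In both cases $v$ lies on at least $k$ good edges.

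In the final colouring, therefore, each vertex of $W$ has at least $k$ neighbours whose colour differs from its own. So the colours split $W$ into at most $k+1$ sets, each a $k$-nonblocker. The largest has size at least $|W|/(k+1)$.

The least nonnegative integer missing from the colours on $N(v)$ is at most $\deg v$, so visiting $v$ takes time $O(1+\deg v)$. All colours used are less than $n$, so the largest class is found in time $O(n)$. ∎

This completes the proofs of the three results of [1].

## 5. Factor 2 for Differential

We can improve Theorem 2 by raising the greedy threshold by one and packing what remains by local search. Following a greedy phase with local improvement is a familiar scheme for set cover [8]. The packing estimate below is an elementary case of the bounds of Hurkens and Schrijver [10], and we include its proof.

**Theorem 4.** *Let $(S_i)_{i\in I}$ be an explicitly given finite family of finite sets, and let $c\ge1$ be an integer. For $B\subseteq I$, put*
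$$p(B)=\Big|\bigcup_{i\in B}S_i\Big|-c|B| .$$
*Then maximizing $p$ has a polynomial-time $\frac{c+2}{2}$-approximation.*

**Proof.** *Greedy pass.* Start with $A=\emptyset$ and visit each index $i$ once. Add $i$ to $A$ if $S_i$ has at least $c+2$ elements not covered by the sets already chosen. At the end, let $X=\bigcup_{i\in A}S_i$. Then $|A|\le |X|/(c+2)$, so
$$p(A)\ \ge\ \frac{2|X|}{c+2}. \tag{1}$$

*Upper bound.* Each remainder $R_i=S_i\setminus X$ has at most $c+1$ elements. Call it *full* if it has exactly $c+1$. A *packing* is a family of pairwise disjoint full remainders. Let $\nu$ be the largest size of a packing.

Given $B\subseteq I$, list the sets $R_i$ with $i\in B$ in any order. Each contributes at most $c$ new elements to their union, unless it is full and disjoint from all earlier ones, in which case it contributes $c+1$. These exceptional sets form a packing. Hence $|\bigcup_{i\in B}R_i|\le c|B|+\nu$, and
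$$p(B)\ \le\ |X|+\nu . \tag{2}$$

*Local search.* Start with the empty packing $P$. As long as possible, obtain a larger packing by adding one full remainder, or by replacing one member with two full remainders. There are at most $|I|$ such steps, and each is found in polynomial time by trying all possibilities.

Compare the final $P$ with a packing $Q$ of size $\nu$. Every member of $Q$ meets a member of $P$, since otherwise it could be added. Let $q$ be the number of members of $Q$ that meet exactly one member of $P$. No two of these meet the same member of $P$, since together they could replace it. Thus $q\le|P|$.

Each member of $P$ has $c+1$ elements, so it meets at most $c+1$ members of $Q$. Counting intersecting pairs gives $q+2(\nu-q)\le(c+1)|P|$. Together with $q\le |P|$, this yields
$$|P|\ \ge\ \frac{2\nu}{c+2}. \tag{3}$$

*Output.* Form $A'$ by adding to $A$ one index for each member of $P$. Each added index covers $c+1$ new elements at cost $c$. By (1), (3) and (2),
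$$p(A')=p(A)+|P|\ \ge\ \frac{2}{c+2}\,(|X|+\nu)\ \ge\ \frac{2}{c+2}\,\max_{B\subseteq I}p(B).$$
This proves the theorem. ∎

**Corollary 5.** *Differential has a polynomial-time 2-approximation.*

**Proof.** Take $I=V$, $S_v=N[v]$ and $c=2$ in Theorem 4. Then $p=\partial$. ∎
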